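\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}
\title{\textbf{Sharp Schatten norms and outliers in sparse random simplicial complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the centered and normalized adjacency matrix of the Linial--Meshulam complex $X(d,n,p)$, or its analogue in which the $d$-cells carry independent copies of a bounded weight $Z$. We determine the high Schatten norms of $H$ to leading order, and we locate all eigenvalues outside the support of the semicircle law. For uniformly bounded weights this gives the norm of $H$ whenever $n\mathrm{Var}(Z)\to\infty$, whereas the bound of Leibzirer and Rosenthal requires $n\mathrm{Var}(Z)\gg\log n$. In particular, for $np\sim b\log n$ the norm tends to $2\sqrt d$ if and only if $b\ge d/(2\log2-1)$. We also find the exponential rate of its upper tail and the spectral gap in this regime, and show that the unsigned matrix has additional outliers when $d\ge3$. The proof combines a non-backtracking estimate with decoupling.
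\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of the Erd\H os--R\'enyi graph $G(n,p)$, with $p\to0$ and $np\to\infty$. The spectrum of $(np)^{-1/2}(A-\E A)$ follows the semicircle law on $[-2,2]$. No eigenvalue separates from this interval if $np\gg\log^4n$ \cite{FK81,Vu07}, or even if $np\gg\log n$ \cite{BBK20,LHY18}. For $np\ll\log n$ the norm is governed instead by the largest degree $\Delta$ \cite{BBK19}. Tikhomirov and Youssef \cite{TY21} and Alt, Ducatez and Knowles \cite{ADK21} described the transition: the extreme non-trivial eigenvalues of $A/\sqrt{np}$ have size $(1+o(1))\Lambda(\Delta/np)$, where
\begin{equation}\label{eq:Lambda}
\Lambda(t):=\begin{cases}2&t\le2,\\ t/\sqrt{t-1}&t\ge2.\end{cases}
\end{equation}
In \cite{ADK21} the outliers are moreover matched with the large degrees, with explicit errors. Upper tails for $np\gg\log n$ were studied in \cite{AB23}.

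In dimension $d$, the role of $G(n,p)$ is played by the Linial--Meshulam complex $X(d,n,p)$ \cite{LM06,MW09}. It contains all cells of dimension less than $d$ on $n$ vertices, and retains the $d$-cells independently with probability $p$. Its adjacency matrix is indexed by the $(d-1)$-cells. One $d$-cell accounts for $d(d+1)$ entries, so the results above do not apply when $d\ge2$.

Let $H$ be the centered and normalized version of this matrix. Gundert and Wagner \cite{GW16} bounded the non-trivial eigenvalues up to a constant factor for $np\ge C\log n$. Knowles and Rosenthal \cite{KR17} obtained the semicircle law, and the limit $\|H\|\to2\sqrt d$ for $np(1-p)\gg\log^4n$. That regime is now also within reach of the general theory of \cite{BvH24}. The closest work to ours is that of Leibzirer and Rosenthal \cite{LR22}, who allow an arbitrary bounded weight $Z$. Their main theorem is an upper bound on the Schatten norms of $H$, which gives the same limit for $n\mathrm{Var}(Z)\gg\log n$. They ask whether this regime is optimal for $d\ge2$, and how the tail $\P(\|H\|\ge2\sqrt d+\eps)$ depends on $\eps$.

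Our main result, Theorem \ref{thm:main}, replaces their upper bound by a two-sided estimate. Its leading term depends only on the law of one row of $H$, and the error due to sparsity is smaller by a factor $\sqrt{\log n}$. It therefore remains sharp at and below the scale $n\mathrm{Var}(Z)\asymp\log n$. We deduce it from a description of all outliers, Theorem \ref{thm:outliers}. This description answers the first question with an exact threshold, and the second for $np$ up to a small power of $n$. It also shows that an estimate for the unsigned matrix, on which the proof in \cite{LR22} relies, fails for $d\ge3$; see the remark after Corollary \ref{cor:norm}. We use none of the norm bounds of \cite{KR17,LR22}.

The proof has three parts. First, following Benaych-Georges, Bordenave and Knowles \cite{BBK20}, we bound $H$ through a non-backtracking matrix. Our count handles words of length up to order $np\log n$, compared with $\sqrt{np}\log n$ in \cite[Proposition 5.1]{BBK20}, and this is what gives access to high moments and to tails. Second, we use decoupling to show that sums over paths of distinct $d$-cells approximately satisfy a three-term recursion and an orthogonality relation. Third, a deterministic lemma reads off the outliers from these relations. This lemma is an operator counterpart of the tridiagonalization in \cite{ADK21}, and it requires no analysis of neighborhoods in the complex.

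\section{Preliminaries and results}

Fix $d\ge1$ and let $n\ge d+1$. A $j$-cell is a subset of $\{1,\dots,n\}$ of size $j+1$, and $K^j$ is the set of all $j$-cells. We orient each cell arbitrarily and index matrices by $K^{d-1}$, which has $N:=\binom nd$ elements. For $\tau\in K^d$, let $\partial_\tau\in\mathbb R^N$ be its boundary. This vector is supported on the $d+1$ faces $\sigma\subset\tau$, and equals $1$ or $-1$ at $\sigma$ according to whether the orientation of $\sigma$ is the one induced by $\tau$. Let $P_\tau$ be the coordinate projection onto these faces, put
\[
S_\tau:=P_\tau-\partial_\tau\partial_\tau^\T,
\]
and let $\tilde S_\tau$ be the entrywise absolute value of $S_\tau$. Both matrices have zero diagonal and norm $d$, and
\begin{equation}\label{eq:square}
S_\tau^2=dP_\tau-(d-1)S_\tau,\qquad \tilde S_\tau^2=dP_\tau+(d-1)\tilde S_\tau.
\end{equation}
The adjacency matrix $A$ of $X(d,n,p)$ is the sum of $S_\tau$ over its $d$-cells. For the complete complex,
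\begin{equation}\label{eq:complete}
\sum_{\tau\in K^d}S_\tau=n\Pi-dI,
\end{equation}
where $\Pi$ is an orthogonal projection of rank $N_0:=\binom{n-1}{d-1}$ \cite[Lemma 8]{GW16}. The matrix $\sum_\tau\tilde S_\tau$ is the adjacency matrix of the Johnson graph. For $n\ge2d$ its eigenvalues are $(d-i)(n-d-i)-i$, $0\le i\le d$, with multiplicities $\binom ni-\binom n{i-1}$ \cite{BH12}.

Let $Z$ be a bounded, non-constant random variable, whose law may depend on $n$, and let $(Z_\tau)_{\tau\in K^d}$ be independent copies of it. The matrices studied in \cite{LR22} are
\[
H:=\sum_\tau\xi_\tau S_\tau,\qquad\tilde H:=\sum_\tau\xi_\tau\tilde S_\tau,\qquad\text{where}\quad\xi_\tau:=\frac{Z_\tau-\E Z}{\sqrt{n\mathrm{Var}(Z)}}.
\]
For $Z\sim\mathrm{Ber}(p)$ we have $H=(A-\E A)/\sqrt{np(1-p)}$. We measure sparsity by
\[
\kappa:=\|\xi_\tau\|_\infty\ge n^{-1/2},
\]
so that $\kappa^2\sim1/(np)$ in the Bernoulli case with $p\to0$. The normalized degree of $\sigma\in K^{d-1}$ is $\alpha_\sigma:=\sum_{\tau\supset\sigma}\xi_\tau^2$. Write $\alpha$ for a variable with this law and $\alpha_{(1)}\ge\dots\ge\alpha_{(N)}$ for the ordered values, and define
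\[
\Theta_k:=\E\big[\Lambda(\alpha)^{2k}\big]^{\frac1{2k}}.
\]
Note that $\max\{4,t\}\le\Lambda(t)^2\le t+4$ for $t\ge0$. The eigenvalues of a symmetric matrix $M$ are $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and its Schatten norm is $\|M\|_{S_{2k}}=(\mathrm{Tr}\,M^{2k})^{1/2k}$.

\begin{thm}\label{thm:main}
For every $d\ge1$ there is $c_d>0$ with the following property. For every $\eps\in(0,1)$ there is $C=C_{d,\eps}$ such that, for all $n\ge d+1$, all $Z$ and all integers $k$ with $\eps\log n\le k\le n^{c_d}$,
\[
\left|\Big(\frac1N\,\E\|H\|_{S_{2k}}^{2k}\Big)^{\frac1{2k}}-\sqrt d\,\Theta_k\right|\le\eps\,\Theta_k+C\kappa\sqrt{\frac k{\log n}}.
\]
\end{thm}

In the same normalization, the upper bound of \cite[Theorem 2.1]{LR22} is $2\sqrt d$ plus an error of order at least $\kappa\sqrt{k+\log n}$. For $k\asymp\log n$ that error vanishes only if $\kappa^2\log n\to0$, while Theorem \ref{thm:main} is an asymptotic equality as soon as $\kappa\to0$. The underlying statement concerns individual eigenvalues.

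\begin{thm}\label{thm:outliers}
For $\eps\in(0,1)$ and $D>0$ there is $C=C_{d,\eps,D}$ such that, for $n,Z,k$ as in Theorem \ref{thm:main}, with probability at least $1-e^{-Dk}$,
\[
\max_{\pm}\ \max_{1\le j\le N}\Big|\max\{\lambda_j(\pm H),2\sqrt d\}-\sqrt d\,\Lambda(\alpha_{(j)})\Big|\le\eps\,\Theta_k+C\kappa\sqrt{\frac k{\log n}}.
\]
For $n\ge2d$ the same holds for $\tilde H$, provided that before ordering the list $(\alpha_\sigma)$ we append to it $\binom ni-\binom n{i-1}$ copies of $1+(d-1)(d-i)/d$ for each $0\le i\le d$.
\end{thm}

The constants $C$ in these theorems come from a compactness argument and are not effective. We complement them with an effective bound, valid for all $n$ and $k$.

\begin{prop}\label{prop:all}
For all $n\ge d+1$, all $Z$ and all $k\ge1$,
\[
\Big(\frac1N\,\E\|H\|_{S_{2k}}^{2k}\Big)^{\frac1{2k}}\le\big(\E\|H\|^{2k}\big)^{\frac1{2k}}\le2\sqrt d+C_d\,\kappa\sqrt{k+\log n}+C_d\,n^{-c_d}.
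\]
\end{prop}

Theorem \ref{thm:outliers} identifies the operator norm for every sequence of laws with $\kappa\to0$.

\begin{cor}\label{cor:norm}
Let $d\ge2$ and $\kappa\to0$. Then, almost surely,
\[
\frac{\|H\|}{\sqrt d\,\Lambda(\alpha_{(1)})}\to1\qquad\text{and}\qquad\frac{\|\tilde H\|}{\sqrt d\,\Lambda(\max\{\alpha_{(1)},d\})}\to1.
\]
\end{cor}

\begin{rem*}
If $\kappa^2\log n\to0$, then $\alpha_{(1)}\to1$ by Bernstein's inequality, so $\|\tilde H\|\to d^{3/2}/\sqrt{d-1}$. This exceeds $2\sqrt d$ for $d\ge3$. For $d\ge5$ the discrepancy is elementary, since applying $\tilde H$ to the constant vector gives $\E\|\tilde H\|^2\ge d^2(1-d/n)$. Hence the claim in \cite[Section 2]{LR22} that the results there extend to $\tilde H$ fails for $d\ge3$, and so does \cite[Proposition 3.1]{LR22}, which is used to prove their main theorem. (We refer to the arXiv version of February 2022, and have not compared it with the journal version.) Their limit $2\sqrt d$ for the signed matrix is correct, as Corollary \ref{cor:norm} confirms.
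\end{rem*}

For Bernoulli weights the limits are explicit. Let $\psi(t):=t\log t-t+1$. For $b\in(0,\infty]$, let $t_b\ge1$ be the solution of $\psi(t_b)=d/b$. Let $\Delta$ be the largest number of $d$-cells of $X(d,n,p)$ with a common $(d-1)$-face.

\begin{cor}\label{cor:threshold}
Let $d\ge2$ and $Z\sim\mathrm{Ber}(p)$, where $p\to0$, $np\to\infty$ and $np/\log n\to b\in[0,\infty]$.
\begin{enumerate}
\item If $b>0$, then $\|H\|\to\sqrt d\,\Lambda(t_b)$ in probability. The limit is $2\sqrt d$ if and only if
\[
b\ge\frac d{2\log2-1}.
\]
If $b=0$, then $\|H\|\to\infty$ and $\|A-\E A\|/\sqrt{d\Delta}\to1$ in probability.
\item If $b>0$ and $np\le n^{c_d}$, then for every $t>\max\{2,t_b\}$,
\[
\lim_{n\to\infty}\frac1{np}\log\P\big(\|H\|\ge\sqrt d\,\Lambda(t)\big)=-\psi(t)+\frac db.
\]
\end{enumerate}
\end{cor}

Thus, for $\log n\ll np\le n^{c_d}$, the exponential rate of $\P(\|H\|\ge2\sqrt d+\eps)$ tends to $2\log2-1>0$ as $\eps\downarrow0$. The rate in the bound of \cite[Corollary 2.3]{LR22} is of order $\eps^2$. Our last results concern the uncentered matrix.

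\begin{thm}[Eigenvalue confinement]\label{thm:confinement}
Let $d\ge2$, $np/\log n\to b\in(0,\infty]$ and $p\log^3n\to0$. The following limits hold in probability.
\begin{enumerate}
\item $\lambda_{N_0+1}(A)/\sqrt{dnp}\to\Lambda(t_b)$ and $\lambda_N(A)/\sqrt{dnp}\to-\Lambda(t_b)$.
\item $\max_{j\le N_0}|\lambda_j(A)-np-1|\to0$.
\end{enumerate}
\end{thm}

\begin{cor}[Spectral gap]
Under the same assumptions, in probability,
\[
\lambda_{N_0}(A)-\lambda_{N_0+1}(A)=np-\big(\Lambda(t_b)+o(1)\big)\sqrt{dnp}.
\]
\end{cor}

\paragraph{Conventions.}
Constants $C$ may depend on $d$ and may differ between occurrences. We reserve $\sigma$ for $(d-1)$-cells and $\tau$ for $d$-cells. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\preceq$ is the semidefinite order, and $M_+$ is the positive part of $M$. Scalars stand for multiples of the identity.

We use two inequalities from \cite[Theorems 1.1 and 1.6]{Tro12}. Let $W_i$ be independent matrices with at most $N$ rows and columns, and with $\|W_i\|\le L$. If they are positive semidefinite and $\|\sum\E W_i\|\le\mu$, then
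\begin{equation}\label{eq:chernoff}
\P\Big(\Big\|\sum W_i\Big\|\ge u\Big)\le N(e\mu/u)^{u/L}.
\end{equation}
If they are centered, and both $\sum\E W_iW_i^\T$ and $\sum\E W_i^\T W_i$ have norm at most $v$, then
\begin{equation}\label{eq:bernstein}
\P\Big(\Big\|\sum W_i\Big\|\ge u\Big)\le2N\exp\Big(-\frac{u^2}{2v+2Lu/3}\Big).
\end{equation}

\section{Norm bounds from the non-backtracking matrix}

In Sections \ref{sec:IB} and \ref{sec:count}, $S_\tau$ may be replaced throughout by $\tilde S_\tau$. Given real numbers $y=(y_\tau)_{\tau\in K^d}$, put $Y_\tau:=y_\tau S_\tau$. The non-backtracking matrix $B$ acts on $\bigoplus_\tau\operatorname{ran}P_\tau$ by
\[
(Bv)_\tau:=Y_\tau\sum_{\tau'\ne\tau}v_{\tau'}.
\]
We write $\rho(y)$ for its spectral radius. A random family $y$ is \emph{$\beta$-admissible} if its members are independent and centered, with $\E y_\tau^2\le1/n$ and $|y_\tau|\le\beta$.

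\subsection{Bounding the norm by the spectral radius}\label{sec:IB}

The first lemma adapts the Ihara--Bass argument of \cite[Section 4]{BBK20}; see also \cite{WF09}.

\begin{lem}\label{lem:IB}
If $|y_\tau|\le\beta$ for all $\tau$ and $u>\rho(y)$, then $\pm\sum_\tau Y_\tau\preceq u+d\beta+u^{-1}\sum_\tau Y_\tau^2$. Consequently,
\begin{equation}\label{eq:crude}
\Big\|\sum_\tau Y_\tau\Big\|\le2\max\Big\{\rho(y),\Big\|\sum_\tau Y_\tau^2\Big\|^{1/2}\Big\}+d\beta,\qquad\text{where}\quad\Big\|\sum_\tau Y_\tau^2\Big\|\le d^2\max_\sigma\sum_{\tau\supset\sigma}y_\tau^2.
\end{equation}
\end{lem}

\begin{proof}
For real $z$ with $|z|\le(u+d\beta)^{-1}$, let $M(z):=I-\sum_\tau zY_\tau(I+zY_\tau)^{-1}$. Suppose that $M(z)w=0$ with $w\ne0$. The vectors $v_\tau:=zY_\tau(I+zY_\tau)^{-1}w$ sum to $w$ and satisfy $v_\tau=zY_\tau(w-v_\tau)$. Thus $v=zBv$ with $v\neq0$, which is impossible because $|z|\rho(y)<1$. Since $M(0)=I$, continuity shows that $M(z)$ is positive definite.

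Each eigenvalue $r$ of $zY_\tau$ satisfies $1+r\ge u/(u+d\beta)$, and so $r/(1+r)\ge r-r^2(u+d\beta)/u$. Taking $z=\pm(u+d\beta)^{-1}$ proves the first claim. For \eqref{eq:crude}, let $u$ decrease to the maximum appearing there, and use $S_\tau^2\preceq d^2P_\tau$.
\end{proof}

\subsection{Bounding the moments of the spectral radius}\label{sec:count}

\begin{prop}\label{prop:NB}
There is $c_0=c_0(d)>0$ such that the following holds for $n\ge n_0(d)$. If $y$ is $\beta$-admissible, and the integer $\ell$ satisfies $1\le\ell\le n^{c_0}$ and $\beta^2\ell\le c_0\log n$, then
\[
\E\big[\rho(y)^{2\ell}\big]\le n^{d+2}d^\ell.
\]
\end{prop}

The proof rests on a count of words. A \emph{closed word} is a sequence $\sigma_0\sigma_1\dots\sigma_{2\ell}$ with $\sigma_{2\ell}=\sigma_0$ and $\tau_i:=\sigma_{i-1}\cup\sigma_i\in K^d$ for all $i$. The ordered pair $(\sigma_{i-1},\sigma_i)$ is a \emph{crossing} of $\tau_i$. The word has \emph{type} $(f,g)$ if it crosses exactly $f$ distinct $d$-cells, each at least twice, and uses $d+f-g$ vertices. Each new $d$-cell brings at most one new vertex, so $0\le g\le f\le\ell$. Let $\mathcal W(f,g)$ be the set of closed words of type $(f,g)$ such that $\tau_i\ne\tau_{i+1}$ whenever $1\le i<2\ell$ and $i\ne\ell$.

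\begin{lem}\label{lem:count}
With $m:=6d(g+1)$, we have $|\mathcal W(f,g)|\le n^{d+f-g}\,d^f\,(C\ell)^{Cm}\,(Cm)^{\ell-f}$.
\end{lem}

\begin{proof}
A word defines a walk $\sigma_0,\tau_1,\sigma_1,\tau_2,\dots$ in the incidence graph between $K^{d-1}$ and $K^d$. Let $\Gamma$ be the graph formed by the nodes and edges of this walk.

\emph{Step 1: the structure of $\Gamma$.} Enlarge $\Gamma$ by joining each of its $d$-cells to all of its faces. The enlarged graph is connected and has $(d+1)f$ edges. Exactly $f-g$ crossings introduce a new vertex, and each of these introduces $d$ new faces. So there are at least $f+1+d(f-g)$ nodes. The cycle rank of the enlarged graph, and hence that of $\Gamma$, is therefore at most $dg$.

Let $J$ consist of $\sigma_0$, $\sigma_\ell$ and the nodes of degree at least three in $\Gamma$. All other nodes have degree exactly two, because the walk does not backtrack there. Hence $\sum_{v\in J}(\deg v-2)\le2dg-2$. We have $\deg v\le3(\deg v-2)$ when $\deg v\ge3$, and $\deg v\le3(\deg v-2)+4$ always. Thus
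\begin{equation}\label{eq:J}
\sum_{v\in J}\deg v\le6dg+2\le m.
\end{equation}

\emph{Step 2: the number of triples $(\Gamma,\sigma_0,\sigma_\ell)$.} List the edges of $\Gamma$ in the order and direction of their first traversal. Cut the list into maximal runs of edges first traversed at consecutive times. Both edges at a node outside $J$ are used during the first visit to that node, so every run starts in $J$. By \eqref{eq:J} there are at most $m$ runs and at most $2f+m$ edges. The first crossing of each $d$-cell supplies one edge directed into it and one directed out of it. Hence there are at most $f+m$ edges of either direction. The triple is determined by the following data.
\begin{itemize}
\item The cell $\sigma_0$, with at most $n^d$ choices.
\item The lengths of the runs, the positions of their starting nodes among the nodes listed earlier, and the position of $\sigma_\ell$, with at most $(4\ell+1)^{2m+1}$ choices.
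\item For each edge $\tau\to\sigma$, the face $\sigma$. It differs from the face through which $\tau$ was first entered, so there are at most $d^{f+m}$ choices in total.
\item For each edge $\sigma\to\tau$, the vertex in $\tau\setminus\sigma$. It is new for $f-g$ edges, giving at most $n^{f-g}$ choices. There are at most $g+m\le2m$ other such edges, and at most $((4\ell+1)(d+\ell))^{2m}$ choices for their positions and vertices.
\end{itemize}
This gives at most $n^{d+f-g}d^f(C\ell)^{Cm}$ triples.

\emph{Step 3: the number of words with a given triple.} Call a $d$-cell of $\Gamma$ \emph{special} if it lies in $J$ or is adjacent in $\Gamma$ to a node of $J$, and call its crossings special too. There are at most $m$ special cells. Since every cell is crossed at least twice, the number $r$ of special crossings is at most $2m+2(\ell-f)$. The first and last crossings of the word are special.

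Suppose that we know a crossing $(\sigma_{i-1},\sigma_i)$ other than the last. If $\sigma_i\in J$, the next crossing is special. Otherwise $\sigma_i$ has degree two and $\tau_{i+1}$ is determined. Then either $\tau_{i+1}$ is special, or it has degree two and $\sigma_{i+1}$ is determined as well. By iteration, a special crossing determines the word up to the first letter of the next special crossing. In the same way, it determines the word back to the second letter of the preceding one. So a special crossing is determined by the two special crossings on either side of it.

It therefore suffices to record $r$, the odd-numbered special crossings and the last one. Each has at most $d(d+1)m$ possible values, so there are at most $2\ell\,(d(d+1)m)^{m+1+\ell-f}$ words. As $m\le12d\ell$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:NB}]
The entries of $B$ are $B_{(\tau,\sigma),(\tau',\sigma')}=(Y_\tau)_{\sigma\sigma'}\mathbf 1_{\tau\ne\tau'}$. Bound $\rho(y)^{2\ell}$ by the sum of the squared entries of $B^\ell$, and expand. Each term comes from two non-backtracking paths of $\ell$ crossings with common ends, together with a terminal $d$-cell, for which there are at most $n$ choices. Following the first path and then the reverse of the second gives a closed word. Its expected weight vanishes if some cell is crossed exactly once. Otherwise the word lies in some $\mathcal W(f,g)$, and its expected weight is at most $n^{-f}\beta^{2(\ell-f)}$ in absolute value. By Lemma \ref{lem:count},
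\[
\E\big[\rho(y)^{2\ell}\big]\le n^{d+1}d^\ell\sum_{f=1}^\ell\sum_{g=0}^fn^{-g}(C\ell)^{Cm}(Cm\beta^2)^{\ell-f}.
\]
Now $(Cm\beta^2)^{\ell-f}\le e^{Cm\beta^2\ell}$. If $c_0$ is small and $n$ is large, then $(C\ell)^{Cm}e^{Cm\beta^2\ell}\le n^{(g+1)/2}$ for all $g$. The double sum is then at most $2\ell\sqrt n\le n$.
\end{proof}

From now on $c_d:=\min\{c_0/2,1/4\}$.

\subsection{Proof of Proposition \ref{prop:all}}

Since $\|H\|\le dn\kappa$, we may assume that $n$ is large. A $\kappa$-admissible family satisfies
\[
\rho(y)\le\sqrt d+C\kappa+Cn^{-c_d}
\]
with probability at least $1-1/n$. For $\kappa\le1$ this follows from Markov's inequality and Proposition \ref{prop:NB} with $\ell=\lfloor\min\{n^{c_0},c_0\kappa^{-2}\log n\}\rfloor$. For $\kappa>1$, apply the previous case to $y/\kappa$.

By Bernstein's inequality, $\alpha_{(1)}\le w^2$ with probability at least $1-1/n$, where $w:=1+C\kappa\sqrt{\log n}$. The family $y_\tau:=(\xi_\tau^2-1/n)/\kappa$ is $\kappa$-admissible, and $\sum_{\tau\supset\sigma}y_\tau^2\le\alpha_\sigma+1$. Hence \eqref{eq:square}, \eqref{eq:complete} and \eqref{eq:crude} give, with probability at least $1-2/n$,
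\[
\sum_\tau\xi_\tau^2S_\tau^2=d\operatorname{diag}(\alpha_\sigma)-\frac{d-1}n(n\Pi-d)-(d-1)\kappa\sum_\tau y_\tau S_\tau\preceq dw^2+d^2\kappa^2+C\kappa w.
\]
Applying \eqref{eq:crude} to $\xi$, we find that a median of $\|H\|$ is at most $2\sqrt d+C\kappa\sqrt{\log n}+Cn^{-c_d}$.

By Talagrand's inequality \cite[Theorem 6.6]{Tal96}, a convex $1$-Lipschitz function of independent variables in $[-1,1]$ exceeds its median by more than $u$ with probability at most $4e^{-u^2/16}$. The norm $\|H\|$ is a convex, $\kappa\sqrt{d(d+1)}$-Lipschitz function of $(\xi_\tau/\kappa)$. Integrating the tail shows that its $L^{2k}$-norm exceeds its median by at most $C\kappa\sqrt k$.\hfill\qed

\section{Locating the outliers and computing the Schatten norm}\label{sec:main}

\subsection{Reduction to an asymptotic statement}

Suppose that Theorem \ref{thm:main} or \ref{thm:outliers} fails for some $\eps$ (and $D$). For each integer $i\ge1$, choose $n,Z,k$ violating it with $C=i$. The left-hand sides in both theorems are at most $C_dn\kappa$, so $n\to\infty$ with $i$. Put $a:=\Theta_k^2+i\kappa^2k/\log n$. The right-hand sides are at least $\eps\sqrt a$, and along a subsequence
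\begin{equation}\label{eq:setting}
\log n=O(k),\qquad k\le n^{c_d},\qquad a\ge\Theta_k^2,\qquad\frac{\kappa^2k}{a\log n}\to0,\qquad\frac1a\to s\in[0,\tfrac14].
\end{equation}
It thus suffices to consider sequences satisfying \eqref{eq:setting}, and to show that the left-hand sides are negligible compared with $\sqrt a$. We assume \eqref{eq:setting} throughout this section, and take $n$ large. Constants may depend on the sequence.

For a random scalar, vector or matrix $W$, write $W=O_*(1)$ if for every $D$ there is $L$ such that $\P(\|W\|>L)\le e^{-Dk}$ for large $n$. Write $W=o_*(1)$ if this holds for all $D$ and all $L>0$. The notation $O_*(r)$ means $r\,O_*(1)$. Since $\log n=O(k)$, uniform estimates of either kind survive a union bound over polynomially many indices.

We treat $H$ and $\tilde H$ together, writing $S_\tau$ in both cases. In the symbol $\mp$, the upper sign refers to $H$. Define
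\[
x_\tau:=\frac{\xi_\tau}{\sqrt a},\qquad\zeta_\tau:=x_\tau^2-\frac1{an},\qquad h_\tau:=\frac{x_\tau S_\tau}{\sqrt d},\qquad F_\tau:=\zeta_\tau P_\tau,\qquad\Sigma_\tau:=h_\tau^2.
\]
For $T\subseteq K^d$, let $h_T,F_T,\Sigma_T$ be the sums over $\tau\in T$. We omit the subscript when $T=K^d$, so that $h=H/\sqrt{da}$. Finally, put
\[
G:=\mp\frac{d-1}{dan}\sum_\tau S_\tau,\qquad V:=F+G,\qquad\beta:=\max\{\kappa/\sqrt a,\,n^{-1/4}\}.
\]
Each column of $G$ has at most $dn$ non-zero entries, all of size $O(1/n)$. Hence $\|G\|\le C$ and $\|GP_\tau\|\le Cn^{-1/2}$. The families $(x_\tau)$ and $(\zeta_\tau/\beta)$ are $\beta$-admissible. Moreover $\beta^2k=o(\log n)$, and in particular $\beta\to0$.

\subsection{Bounding the degrees and the partial sums}

\begin{lem}\label{lem:degree}
We have $\alpha_{(1)}=O_*(a)$ and $\E\alpha^{2k}\le2(9a)^{2k}$. Furthermore, if $|T|\le n$ and $\delta\in(0,1)$, then
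\[
\P\Big(\Big|\sum_{\tau\in T}\zeta_\tau\Big|>\delta\Big)\le2e^{-\delta^2k/1000}.
\]
\end{lem}

\begin{proof}
Since $\E\alpha^k\le\Theta_k^{2k}\le a^k$, we have $\P(\alpha>e^2a)\le e^{-2k}$. We apply Hoffmann-J\o rgensen's stopping argument. Reveal the summands of $\alpha$ in turn, and close a block whenever its sum exceeds $e^2a$. Every summand is at most $\kappa^2\le a$, so every block has sum at most $9a$. Given the earlier blocks, the next one is closed with probability at most $e^{-2k}$. Therefore $\P(\alpha>9aj)\le e^{-2kj}$ for all integers $j\ge0$. This gives $\alpha_{(1)}=O_*(a)$, and also
\[
\E\Big(\frac\alpha{9a}\Big)^{2k}\le\sum_{j\ge0}\big((j+1)e^{-j}\big)^{2k}\le2,\qquad\E e^{k\alpha/(9a)}\le\sum_{j\ge0}e^{k(1-j)}\le e^{2k}.
\]
Let $\eta:=kx_\tau^2/9$. The last bound reads $(\E e^\eta)^{n-d}\le e^{2k}$, so $\E e^\eta-1\le3k/n$. For $|u|\le1$ we have $e^{u\eta}-1-u\eta\le u^2(e^\eta-1)$, and hence $\E e^{u(\eta-\E\eta)}\le e^{3u^2k/n}$. For $0<u\le1$, each of the two tails in the lemma is thus at most $\exp(-u\delta k/9+3u^2k)$. Take $u=\delta/54$.
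\end{proof}

\begin{lem}\label{lem:apriori}
Uniformly over deterministic sets $T$, the matrices $h_T,F_T,\Sigma_T$ are $O_*(1)$. Moreover $\Sigma=s+V+o_*(1)$, and for each fixed $u>\sqrt s$,
\[
\pm h\preceq u+\frac{s+V}u+o_*(1).
\]
\end{lem}

\begin{proof}
Apply Markov's inequality and Proposition \ref{prop:NB}, with $\ell$ an arbitrarily large fixed multiple of $k$. This gives $\rho(y)\le\sqrt d+o_*(1)$, uniformly over $O(\beta)$-admissible families $y$. Together with \eqref{eq:crude} and Lemma \ref{lem:degree}, it yields $h_T=O_*(1)$. The bounds on $F_T$ and $\Sigma_T$ follow from $\alpha_{(1)}=O_*(a)$.

Since $\sum_{\tau\supset\sigma}(\zeta_\tau/\beta)^2\le(\alpha_\sigma+1)/a$, the same argument gives $\sum_\tau\zeta_\tau S_\tau=O_*(\beta)$. By \eqref{eq:square},
\[
\Sigma=\frac{n-d}{an}+F+G\mp\frac{d-1}d\sum_\tau\zeta_\tau S_\tau=s+V+o_*(1).
\]
Finally, choose $u'\in(\sqrt s,u)$. The family $x/u'$ is $(\beta/u')$-admissible for large $n$, so $\rho(x/\sqrt d)\le u'+o_*(1)$. Now apply Lemma \ref{lem:IB} to $x/\sqrt d$.
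\end{proof}

\subsection{Reduction to independent factors}

We first estimate products whose factors depend on disjoint sets of cells. Part (3) of the next lemma is a random restriction argument in the spirit of \cite{BT91}.

\begin{lem}\label{lem:independent}
Fix $\ell\ge1$. Let $T_0,\dots,T_{\ell+1}\subseteq K^d$ be disjoint deterministic sets, and let $Y:=h_{T_1}\cdots h_{T_\ell}$. Uniformly over these sets:
\begin{enumerate}
\item $\max_{\sigma,\sigma'}|Y_{\sigma\sigma'}|=o_*(1)$.
\item $GYG=O_*(k^{3/2}n^{-1/2})$, and in particular $GYG=o_*(1)$.
\item $F_{T_0}YF_{T_{\ell+1}}$, $GYF_{T_{\ell+1}}$ and $GF$ are $o_*(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For all real $u$,
\begin{equation}\label{eq:subg}
\E e^{ux_\tau}\le\exp(4u^2\beta^2/\log n).
\end{equation}
Indeed, if $|u|\beta\le\frac14\log n$, the left-hand side is at most $1+u^2n^{-3/4}$, and $n^{-3/4}\le4\beta^2/\log n$. Otherwise, bound it by $e^{|u|\beta}$.

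Let $v$ be column $\sigma'$ of $h_{T_2}\cdots h_{T_\ell}$. It is $O_*(1)$ and independent of $h_{T_1}$. We have $Y_{\sigma\sigma'}=\sum_{\tau\in T_1}x_\tau b_\tau$, where $b_\tau:=(S_\tau v)_\sigma/\sqrt d$. Two distinct $(d-1)$-cells lie in at most one common $d$-cell, so $\sum b_\tau^2\le\|v\|^2$. By \eqref{eq:subg},
\[
\P\big(|Y_{\sigma\sigma'}|>\delta\mid v\big)\le2\exp\Big(-\frac{\delta^2\log n}{16\beta^2\|v\|^2}\Big).
\]
This suffices, since $\beta^{-2}\log n\gg k$.

(2) Let $W$ be a deterministic matrix with $N$ rows and at most $N$ columns, and let $W_\tau:=Gh_\tau W$ for $\tau\in T_1$. Using $\|GP_\tau\|\le Cn^{-1/2}$ and $\sum_\tau P_\tau\preceq n$, we obtain
\[
\|W_\tau\|\le\frac{C\|W\|}{\sqrt n},\qquad\Big\|\sum_\tau\E W_\tau^\T W_\tau\Big\|\le\frac{C\|W\|^2}n,\qquad\Big\|\sum_\tau\E W_\tau W_\tau^\T\Big\|\le C\max_\tau\|P_\tau W\|^2.
\]
If $W$ is a single column, the third quantity is also at most the second, as one sees by taking the trace. Conditioning on the other factors and applying \eqref{eq:bernstein}, we conclude that
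\begin{equation}\label{eq:columns}
\text{all columns of $GY$ are }O_*(kn^{-1/2}).
\end{equation}
The same holds for $Gh_{T_\ell}\cdots h_{T_2}$, including when this product is just $G$. Thus $W:=h_{T_2}\cdots h_{T_\ell}G$ has norm $O_*(1)$ and rows of norm $O_*(kn^{-1/2})$. Applying \eqref{eq:bernstein} conditionally on this $W$ proves (2).

(3) We prove the following claim. Let $W$ have $N$ columns and at most $N$ rows, and be independent of $(x_\tau)_{\tau\in T}$. If $W=O_*(1)$ and its largest column norm is $o_*(1)$, then $WF_T=o_*(1)$.

Number the faces of each $d$-cell from $0$ to $d$. Write $F_T=\sum_{i=0}^dF^i$, where $F^i$ is diagonal and $F^i_{\sigma\sigma}$ is the sum of $\zeta_\tau$ over those $\tau\in T$ whose $i$-th face is $\sigma$. For fixed $i$ these entries are independent, and $F^i=O_*(1)$. Let $P$ be the coordinate projection onto $\{\sigma:|F^i_{\sigma\sigma}|>\delta\}$. Then
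\[
\|WF^i\|\le\delta\|W\|+\|WP\|\,\|F^i\|.
\]
Condition on a value of $W$ with norm at most $L$ and column norms at most $\gamma$. The matrix $WPW^\T$ is a sum of independent positive semidefinite matrices of norm at most $\gamma^2$. By Lemma \ref{lem:degree} and \eqref{eq:chernoff},
\[
\P\big(\|WP\|\ge\delta\mid W\big)\le N\Big(2eL^2\delta^{-2}e^{-\delta^2k/1000}\Big)^{\delta^2/\gamma^2}.
\]
Given $D$, first choose $L$ so that $\|W\|,\|F^i\|\le L$ outside an event of probability $e^{-Dk}$. Next choose $\delta$ as small as desired, and finally choose $\gamma$ so small that the last display is at most $e^{-Dk}$. Then $\|WF^i\|\le2\delta L$ with probability at least $1-3e^{-Dk}$, which proves the claim.

Apply the claim to each row of $Y^\T$, with $T=T_0$. By (1), this shows that the columns of $F_{T_0}Y$ are $o_*(1)$. Now apply it with $T=T_{\ell+1}$ to $F_{T_0}Y$ and, using \eqref{eq:columns}, to $GY$. Finally, apply it to $G$ with $T=K^d$.
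\end{proof}

We now pass to the sums
\[
Q_0:=I,\qquad Q_\ell:=\sum_{\tau_1,\dots,\tau_\ell\text{ distinct}}h_{\tau_1}\cdots h_{\tau_\ell}.
\]
They are symmetric matrices, and $Q_1=h$.

\begin{lem}\label{lem:relations}
For every fixed $\ell\ge1$,
\[
hQ_\ell=Q_{\ell+1}+\Sigma Q_{\ell-1}+o_*(1),\qquad GQ_\ell G=o_*(1),\qquad VQ_\ell V=o_*(1).
\]
\end{lem}

\begin{proof}
We use the standard decoupling by a random partition; see \cite{dlPG99}. Assign each $d$-cell independently and uniformly to one of $r$ classes $T_1,\dots,T_r$. Any sum over distinct $\tau_1,\dots,\tau_r$ equals $r^r$ times the average over partitions of its \emph{decoupled version}, the sum over $T_1\times\dots\times T_r$.

If the decoupled version is $o_*(1)$ uniformly in the partition, then the original sum is $o_*(1)$. Indeed, all sums below have norm at most $n^L$ for a fixed $L$. By Fubini's theorem and Markov's inequality, outside an event of probability $n^{L+1}e^{-Dk}$, the decoupled version has norm at most $\delta$ for all but a fraction $n^{-L-1}$ of the partitions. Its average then has norm at most $\delta+1/n$.

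Let each of $E^0,\dots,E^r$ be one of the families $(h_\tau)$, $(F_\tau)$, $(\Sigma_\tau)$. Write $[E^1\cdots E^r]$ for the sum of $E^1_{\tau_1}\cdots E^r_{\tau_r}$ over distinct cells. Then
\begin{equation}\label{eq:product}
[E^0]\,[E^1\cdots E^r]=[E^0E^1\cdots E^r]+\sum_{j=1}^r\mathcal R_j,
\end{equation}
where $\mathcal R_j$ collects the terms with $\tau_0=\tau_j$. The decoupled version of $\mathcal R_j$ is
\[
\Big(\sum_{\tau\in T_j}E^0_\tau YE^j_\tau\Big)Y',\qquad Y:=E^1_{T_1}\cdots E^{j-1}_{T_{j-1}},\qquad Y':=E^{j+1}_{T_{j+1}}\cdots E^r_{T_r}.
\]
Here $Y$ and $Y'$ are $O_*(1)$. For any matrices $W_\tau=P_\tau W_\tau P_\tau$, the Cauchy--Schwarz inequality gives $\|\sum_\tau W_\tau\|\le\max_\sigma\sum_{\tau\supset\sigma}\|W_\tau\|$. We apply this to $W_\tau=E^0_\tau YE^j_\tau$ in two cases.
\begin{itemize}
\item If $E^0$ is $F$ or $\Sigma$, then $\|W_\tau\|\le C\beta(x_\tau^2+1/n)\|Y\|$. Hence $\mathcal R_j=o_*(1)$ for all $j$.
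\item If all the families are $h$ and $j\ge2$, then $\|W_\tau\|\le Cx_\tau^2\max|Y_{\sigma\sigma'}|$. Hence $\mathcal R_j=o_*(1)$ by Lemma \ref{lem:independent}(1).
\end{itemize}
By the second case, $hQ_\ell=Q_{\ell+1}+[\Sigma h\cdots h]+o_*(1)$, with $\ell-1$ letters $h$ in the bracket. By the first, this bracket equals $\Sigma Q_{\ell-1}+o_*(1)$. This proves the recursion.

The first case and transposition also give $Q_\ell F=[h\cdots hF]+o_*(1)$. Multiplying by $G$, or by $F$ and using \eqref{eq:product} again, we get
\[
GQ_\ell F=G[h\cdots hF]+o_*(1),\qquad FQ_\ell F=[Fh\cdots hF]+o_*(1).
\]
The decoupled versions of these two sums, and that of $GQ_\ell G$, are $o_*(1)$ by Lemma \ref{lem:independent}. Since $V=F+G$, the proof is complete.
\end{proof}

\subsection{From the recursion to the eigenvalues}

The following lemma is deterministic, and $o(1)$ in it refers to the operator norm. Its proof is a variant of the Birman--Schwinger principle. For $s\ge0$, define $\varphi_s(v):=\sqrt v+s/\sqrt v$ if $v>s$, and $\varphi_s(v):=2\sqrt s$ otherwise. This function is jointly continuous in $(s,v)$.

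\begin{lem}\label{lem:deterministic}
Let $s\ge0$. Let $h$, $V$ and $Q_\ell$, $\ell\ge0$, be sequences of symmetric $N\times N$ matrices, with $h$ and $V$ bounded in norm, $Q_0=I$ and $Q_1=h$. Assume that:
\begin{enumerate}
\item $h\preceq u+(s+V)/u+o(1)$ for every rational $u>\sqrt s$.
\item $hQ_\ell=Q_{\ell+1}+(s+V)Q_{\ell-1}+o(1)$ and $VQ_\ell V=o(1)$ for every $\ell\ge1$.
\end{enumerate}
Then
\[
\max_j\big|\max\{\lambda_j(h),2\sqrt s\}-\varphi_s(\lambda_j(V))\big|\to0.
\]
Moreover, if $u>\sqrt s$ and $w$ is a sequence of unit vectors with $hw=(u+s/u)w+o(1)$, then $(u^2V-V^2)w\to0$.
\end{lem}

\begin{proof}
By (2) and induction, each $Q_\ell$ is bounded. We work in the $C^*$-algebra $\mathfrak A$ of bounded sequences of matrices, modulo those tending to zero in norm. There the hypotheses hold without error terms, and (1) extends to all real $u>\sqrt s$. The quotient map commutes with the continuous functional calculus, and an identity or inequality in $\mathfrak A$ holds for representing sequences up to $o(1)$.

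Let $U_\ell:=Q_\ell V$. Then $VU_\ell=0$ for $\ell\ge1$, and therefore
\[
hU_0=U_1,\qquad hU_1=U_2+U_0(s+V),\qquad hU_\ell=U_{\ell+1}+sU_{\ell-1}\quad(\ell\ge2).
\]
We claim that $U_j^*U_\ell=0$ for all $\ell>j$. This holds for $j=0$. If it holds up to $j$, then for $\ell\ge j+2$,
\[
U_{j+1}^*U_\ell=U_j^*hU_\ell=U_j^*(U_{\ell+1}+sU_{\ell-1})=0.
\]
Consequently $U_\ell^*U_\ell=U_{\ell-1}^*hU_\ell=sU_{\ell-1}^*U_{\ell-1}$ for $\ell\ge2$. For $u>\sqrt s$, the series $R:=\sum_{\ell\ge0}u^{-\ell}U_\ell$ thus converges in $\mathfrak A$. Put
\[
M:=1-\frac hu+\frac{s+V}{u^2},\qquad\lambda:=u+\frac su.
\]
By (1), $M\succeq0$. By (2) and the definitions,
\begin{equation}\label{eq:MR}
MR=V,\qquad VR=V^2,\qquad\lambda-h=u\,(M-V/u^2).
\end{equation}

\emph{Upper bound.} Let $\chi$ be the continuous function on $\mathbb R$ with $1-v\chi(v)=\sqrt{(1-v/u^2)_+}$. By \eqref{eq:MR},
\[
0\preceq\big(1-R\chi(V)\big)^*M\big(1-R\chi(V)\big)=M-1+\big(1-V\chi(V)\big)^2=M-\frac V{u^2}+\Big(\frac V{u^2}-1\Big)_+.
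\]
For the matrices, this says that $h\preceq\lambda+u(V/u^2-1)_++o(1)$. If $\lambda_j(V)\le u^2$, the middle term has rank less than $j$, and so $\lambda_j(h)\le\lambda+o(1)$.

\emph{Lower bound.} By \eqref{eq:MR}, $R^*(h-\lambda)R=V^2(V-u^2)/u$. Represent $R$ by a bounded sequence. Suppose that $\lambda_j(V)\ge u^2+\delta$ for a fixed $\delta>0$. For large $n$, the form $R^*(h-\lambda)R$ is then positive definite on the span of the first $j$ eigenvectors of $V$. So $R$ maps this span onto a $j$-dimensional space on which $h-\lambda$ is positive definite, and $\lambda_j(h)>\lambda$.

Given any sequence of indices $j$, pass to a subsequence along which $\lambda_j(V)\to v$. Let $u$ decrease to $\sqrt{\max\{v,s\}}$ in the upper bound. If $v>s$, let $u$ increase to $\sqrt v$ in the lower bound. This proves the first assertion. The second follows from $R^*(\lambda-h)=(u^2V-V^2)/u$.
\end{proof}

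\subsection{Proof of Theorem \ref{thm:outliers}}\label{sec:outliers}

We begin with a selection principle. Suppose that events $\Omega_n$ have probability at least $e^{-Dk}$ for a fixed $D$. Then we can choose outcomes in $\Omega_n$ along which any given countable family of $O_*(1)$ and $o_*(1)$ estimates hold as ordinary $O(1)$ and $o(1)$ estimates. To see this, list one condition for each $O_*(1)$ estimate, and one for each $o_*(1)$ estimate and each threshold $1,\frac12,\frac13,\dots$. We can arrange that each condition fails with probability at most $e^{-(D+1)k}$ for large $n$. Since $k\to\infty$, the first $i_n$ conditions hold together somewhere in $\Omega_n$, provided that $i_n\to\infty$ slowly enough.

Let $\mathcal E$ be the left-hand side in Theorem \ref{thm:outliers} divided by $\sqrt a$. We must show that
\begin{equation}\label{eq:E}
\mathcal E=o_*(1).
\end{equation}
If this fails, then along a subsequence we can select outcomes with $\mathcal E\ge\delta>0$ for which $\alpha_{(1)}=O(a)$, $GF=o(1)$, and the estimates of Lemmas \ref{lem:apriori} (with $T=K^d$) and \ref{lem:relations} hold. Lemma \ref{lem:deterministic} then applies to $h$. It also applies to $-h$, with $(-1)^\ell Q_\ell$ in place of $Q_\ell$.

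It remains to identify the eigenvalues of $V_+$. In $\mathfrak A$ we have $FG=0$, and hence $V_+=F_++G_+$ and $F_+^{1/2}G_+^{1/2}=0$. The $N\times2N$ matrix $W:=(F_+^{1/2}\ \ G_+^{1/2})$ therefore satisfies
\[
WW^\T=V_++o(1),\qquad W^\T W=(F_+\oplus G_+)+o(1).
\]
So $\lambda_j(V_+)=\lambda_j(F_+\oplus G_+)+o(1)$, uniformly in $j\le N$.

The eigenvalues of $F$ are $(\alpha_\sigma-1)/a+o(1)$. In the signed case $G_+=o(1)$, by \eqref{eq:complete}. In the unsigned case the eigenvalues of $G$ are $(d-1)(d-i)/(da)+o(1)$, with multiplicities $\binom ni-\binom n{i-1}$. Finally,
\[
\varphi_{1/a}\Big(\frac{t-1}a\Big)=\frac{\Lambda(t)}{\sqrt a}.
\]
The continuity of $\varphi$ now gives $\mathcal E\to0$, a contradiction.\hfill\qed

\subsection{Back to the proof of Theorem \ref{thm:main}}

Let $\mathfrak m_k:=(N^{-1}\E\,\mathrm{Tr}\,H^{2k})^{1/2k}$. We must show that $\mathfrak m_k=\sqrt d\,\Theta_k+o(\sqrt a)$. By \eqref{eq:crude},
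\[
\mathcal E\le C\Big(1+\rho(x)+\sqrt{\alpha_{(1)}/a}\Big).
\]
Proposition \ref{prop:NB} with $\ell=2k$, Lemma \ref{lem:degree} and $\log n=O(k)$ give $\E\mathcal E^{4k}\le C^{4k}$. By \eqref{eq:E} and the Cauchy--Schwarz inequality, $\E\mathcal E^{2k}\le\delta^{2k}+C^{2k}e^{-Dk/2}$ for all $\delta,D>0$ and large $n$. Thus $(\E\mathcal E^{2k})^{1/2k}\to0$. Minkowski's inequality gives
\[
\mu_\pm:=\Big(\frac1N\sum_j\E\max\{\lambda_j(\pm H),2\sqrt d\}^{2k}\Big)^{\frac1{2k}}=\sqrt d\,\Theta_k+o(\sqrt a).
\]
We also have $\mathfrak m_k^{2k}\le\mu_+^{2k}+\mu_-^{2k}$ and $(2\sqrt d)^{2k}\le\mu_+^{2k}\le\mathfrak m_k^{2k}+(2\sqrt d)^{2k}$. Since $k\to\infty$,
\[
\max\{\mathfrak m_k,2\sqrt d\}=\sqrt d\,\Theta_k+o(\sqrt a).
\]
If $s=0$, then $a\to\infty$ and we are done. If $s>0$, then $\kappa\to0$, and it suffices to prove that $\liminf\mathfrak m_k\ge2\sqrt d$.

This is the usual semicircle computation, as in \cite{KR17}. Fix $\ell$ and expand $\mathfrak m_\ell^{2\ell}$ over closed words. There are $O(n^{d+f-g})$ words of type $(f,g)$, and they contribute $O(n^{-g}\kappa^{2(\ell-f)})$. Only type $(\ell,0)$ survives in the limit. For this type $\Gamma$ is a tree, since the cycle rank bound in Lemma \ref{lem:count} holds for all closed words. Each edge of $\Gamma$ is then traversed an even number of times. So each cell is crossed twice between the same two faces, and the expected weight of the word is $n^{-\ell}$.

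Given a Dyck path with $2\ell$ steps, we obtain such words as follows. At each up-step, add an unused vertex and move to one of the $d$ new faces; at each down-step, return. This produces at least $\mathrm{Cat}_\ell\,N\,(d(n-d-\ell))^\ell$ words, where $\mathrm{Cat}_\ell$ is the Catalan number. Hence
\[
\liminf\mathfrak m_k\ge\liminf\mathfrak m_\ell\ge\sqrt d\,\mathrm{Cat}_\ell^{1/2\ell}.
\]
Letting $\ell\to\infty$ finishes the proof.\hfill\qed

\section{The norm and the spectral gap as $n\to\infty$}

\subsection{Proof of Corollary \ref{cor:norm}}

Take $k=\lceil\frac1{20}\log n\rceil$. The moment bound of Lemma \ref{lem:degree} uses only $a\ge\max\{\Theta_k^2,\kappa^2\}$, so it applies with $a=\Theta_k^2$. It gives $\E\Lambda(\alpha)^{4k}\le\E(\alpha+4)^{2k}\le(14\Theta_k^2)^{2k}$. By the Paley--Zygmund inequality, for large $n$,
\[
\P\big(\Lambda(\alpha)\ge\Theta_k/2\big)\ge\tfrac14\,14^{-2k}\ge n^{-1/2}.
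\]
As $d\ge2$, disjoint $(d-1)$-cells lie in no common $d$-cell. Hence $\lfloor n/d\rfloor$ of the variables $\alpha_\sigma$ are independent, and $\Lambda(\alpha_{(1)})\ge\Theta_k/2$ outside an event of probability $e^{-\sqrt n/C}$. Apply Theorem \ref{thm:outliers} with $j=1$, $D=40$ and any $\eps\le1/20$. By the Borel--Cantelli lemma, both limits hold with each norm replaced by its maximum with $2\sqrt d$.

To remove the maximum, note that the word count at the end of Section \ref{sec:main} applies to both $H$ and $\tilde H$. It gives $\liminf(\E\|H\|^{2\ell})^{1/2\ell}\ge\sqrt d\,\mathrm{Cat}_\ell^{1/2\ell}$, and we need an almost sure version. Expand the variance of $N^{-1}\mathrm{Tr}\,H^{2\ell}$ over pairs of closed words. A pair contributes only if the words share a $d$-cell and each cell is crossed at least twice in total. If there are $f$ cells, the pair uses at most $d+f$ vertices and has covariance $O(n^{-f})$. The variance is therefore $O(n^{-d})$, which is summable. So $\liminf N^{-1}\mathrm{Tr}\,H^{2\ell}\ge d^\ell\mathrm{Cat}_\ell$ almost surely for every $\ell$, and $\liminf\|H\|\ge2\sqrt d$. The same argument works for $\tilde H$.\hfill\qed

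\subsection{Proof of Corollary \ref{cor:threshold}}

Let $\deg\sigma\sim\mathrm{Bin}(n-d,p)$ be the number of $d$-cells of the complex containing $\sigma$. Then
\begin{equation}\label{eq:alphadeg}
\alpha_\sigma=\frac{(1-2p)\deg\sigma+(n-d)p^2}{np(1-p)}.
\end{equation}
Fix $t>1$, and let $m:=\lceil tnp\rceil$ and $\pi:=\P(\deg\sigma\ge m)$. By Chernoff's bound and Stirling's formula, $\pi=e^{-np(\psi(t)+o(1))}$. For $\sigma\ne\sigma'$, the events $\{\deg\sigma\ge m\}$ and $\{\deg\sigma'\ge m\}$ are independent unless $\sigma\cup\sigma'\in K^d$. In that case their covariance is
\[
p(1-p)\,\P\big(\mathrm{Bin}(n-d-1,p)=m-1\big)^2\le p\Big(\frac{m\pi}{(n-d)p}\Big)^2=o(\pi^2).
\]
The first and second moment methods give
\begin{equation}\label{eq:maxdeg}
(1-o(1))\frac{N\pi}{1+N\pi}\le\P(\Delta\ge tnp)\le N\pi,\qquad N\pi=n^de^{-np(\psi(t)+o(1))}.
\end{equation}
Thus, in probability, $\Lambda(\alpha_{(1)})\to\Lambda(t_b)$ if $b>0$, and $\alpha_{(1)}\to\infty$ if $b=0$. Part (1) follows from Corollary \ref{cor:norm}, because $\psi(2)=2\log2-1$ and $\Lambda(t)\sim\sqrt t$ as $t\to\infty$.

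For part (2), take $k=\lfloor np\rfloor$, so that $\kappa^2k\le1$. The bound $\E e^{\deg\sigma}\le e^{2np}$ shows that $\Theta_k=O(1)$ whenever $k=O(np)$. By Theorem \ref{thm:outliers}, for all $\delta,D>0$ and large $n$,
\[
\P\Big(\big|\max\{\|H\|,2\sqrt d\}-\sqrt d\,\Lambda(\alpha_{(1)})\big|>\delta\Big)\le e^{-Dnp}.
\]
The function $\Lambda$ is continuous and strictly increasing on $[2,\infty)$. Let $\max\{2,t_b\}<t'<t<t''$. By \eqref{eq:alphadeg},
\[
\P(\Delta\ge t''np)-e^{-Dnp}\le\P\big(\|H\|\ge\sqrt d\,\Lambda(t)\big)\le\P(\Delta\ge t'np)+e^{-Dnp}.
\]
Take $D$ large, apply \eqref{eq:maxdeg}, and let $t',t''\to t$.\hfill\qed

\subsection{Proof of Theorem \ref{thm:confinement}}

Conditions \eqref{eq:setting} hold with $k=\lceil\log n\rceil$ and a large constant $a=1/s$. By \eqref{eq:complete}, $G=-\theta\Pi+O(1/n)$, where $\theta:=s(d-1)/d>0$. Lemma \ref{lem:independent}(2), with $\ell=1$ and $T_1=K^d$, gives
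\begin{equation}\label{eq:PHP}
\Pi H\Pi=O_*\big(n^{-1/2}\log^{3/2}n\big).
\end{equation}
We have $h^2=Q_2+\Sigma$, and both $\Pi Q_2\Pi$ and $\Pi F$ are $o_*(1)$. Lemma \ref{lem:apriori} therefore gives
\begin{equation}\label{eq:PH2P}
\Pi H^2\Pi=da(s-\theta)\Pi+o_*(1)=\Pi+o_*(1).
\end{equation}
From here on, asymptotic statements are in probability. Put $\nu:=\sqrt{np(1-p)}$, $\Pi^\perp:=I-\Pi$ and
\[
A':=A+pd=np\,\Pi+\nu H.
\]
Since $pd\to0$, it suffices to treat $A'$. By Corollary \ref{cor:threshold}, $\|H\|\to\sqrt d\,\Lambda(t_b)$. By Weyl's inequality, the $N_0$ largest eigenvalues of $A'$ are $np+O(\nu)$, and the others have modulus at most $\nu\|H\|$.

To prove (1), we need the matching lower bounds on the moduli. Suppose first that $t_b\le2$. The empirical spectral distribution of $H$ converges to the semicircle law on $[-2\sqrt d,2\sqrt d]$, since $np(1-p)\to\infty$ \cite[Theorem 3.1]{KR17}. As $N_0=o(N)$, the claim follows from the interlacing inequalities
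\[
\lambda_{N_0+1}(A')\ge\nu\lambda_{N_0+1}(H),\qquad\lambda_N(A')\le\nu\lambda_{N-N_0}(H).
\]

Now suppose that $t_b>2$. Let $w_\pm$ be a unit eigenvector for $\lambda_1(\pm H)$. This eigenvalue tends to $\sqrt d\,\Lambda(t_b)$, by Theorem \ref{thm:outliers}. The selection principle of Section \ref{sec:outliers} and the last assertion of Lemma \ref{lem:deterministic} give $(u^2V-V^2)w_\pm\to0$, where $u^2=s(t_b-1)$. Since
\[
G(u^2V-V^2)=\theta^2(u^2+\theta)\Pi+o(1),
\]
it follows that $\Pi w_\pm\to0$. The unit vectors $w'_\pm$ proportional to $\Pi^\perp w_\pm$ thus satisfy
\[
\langle w'_\pm,A'w'_\pm\rangle=\nu\big(\pm\sqrt d\,\Lambda(t_b)+o(1)\big).
\]
The vector $w'_-$ gives the required bound on $\lambda_N(A')$. Because $np/\nu\to\infty$ and $\|H\|=O(1)$, the form $A'/\nu$ is at least $\sqrt d\,\Lambda(t_b)-o(1)$ on the span of $w'_+$ and $\operatorname{ran}\Pi$. This space has dimension $N_0+1$, which gives the required bound on $\lambda_{N_0+1}(A')$.

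For (2), let $\mu=np+O(\nu)$ be one of the $N_0$ largest eigenvalues of $A'$, with eigenvector $w$. Solving the eigenvalue equation for $\Pi^\perp w$ shows that $\Pi w\ne0$ and
\[
(\mu-np)\,\Pi w=\Big(\nu\,\Pi H\Pi+\nu^2\,\Pi H\Pi^\perp\big(\mu-\nu\Pi^\perp H\Pi^\perp\big)^{-1}\Pi^\perp H\Pi\Big)\Pi w.
\]
The first term in the large parentheses tends to zero, by \eqref{eq:PHP} and $p\log^3n\to0$. Also $\nu^2(\mu-\nu\Pi^\perp H\Pi^\perp)^{-1}=I+o(1)$, uniformly in $\mu$. By \eqref{eq:PHP} and \eqref{eq:PH2P}, the second term is therefore $\Pi+o(1)$. Hence $\mu-np\to1$, uniformly over these eigenvalues.\hfill\qed

\section{Discussion and open questions}

\begin{itemize}
\item Our proof gives no rate of convergence in Theorems \ref{thm:main} and \ref{thm:outliers}. It would be useful to have explicit errors, as \cite{ADK21} provides for graphs, and to extend Theorem \ref{thm:main} to $1\ll k\ll\log n$.
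\item The restriction $np\le n^{c_d}$ in Corollary \ref{cor:threshold}(2) comes from the range of $k$ in our estimates. Does the same rate hold for all $\log n\ll np\ll n$?
\item For $d=2$, the largest of the values appended for $\tilde H$ in Theorem \ref{thm:outliers} is exactly the critical value $2$. The signed and unsigned norms then agree to leading order. Do their fluctuations differ?
\end{itemize}

\begin{thebibliography}{dlPG99}
\bibitem[AB23]{AB23} F. Augeri and A. Basak. Large deviations of the largest eigenvalue of supercritical sparse Wigner matrices. arXiv:2304.13364, 2023.
\bibitem[ADK21]{ADK21} J. Alt, R. Ducatez and A. Knowles. Extremal eigenvalues of critical Erd\H os--R\'enyi graphs. \emph{Ann. Probab.} 49, 2021.
\bibitem[BBK19]{BBK19} F. Benaych-Georges, C. Bordenave and A. Knowles. Largest eigenvalues of sparse inhomogeneous Erd\H os--R\'enyi graphs. \emph{Ann. Probab.} 47, 2019.
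\bibitem[BBK20]{BBK20} F. Benaych-Georges, C. Bordenave and A. Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.
\bibitem[BH12]{BH12} A. E. Brouwer and W. H. Haemers. \emph{Spectra of Graphs}. Springer, 2012.
\bibitem[BT91]{BT91} J. Bourgain and L. Tzafriri. On a problem of Kadison and Singer. \emph{J. Reine Angew. Math.} 420, 1991.
\bibitem[BvH24]{BvH24} T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.
\bibitem[dlPG99]{dlPG99} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.
\bibitem[FK81]{FK81} Z. F\"uredi and J. Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica} 1, 1981.
\bibitem[GW16]{GW16} A. Gundert and U. Wagner. On eigenvalues of random complexes. \emph{Israel J. Math.} 216, 2016.
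\bibitem[KR17]{KR17} A. Knowles and R. Rosenthal. Eigenvalue confinement and spectral gap for random simplicial complexes. \emph{Random Structures Algorithms} 51, 2017.
\bibitem[LHY18]{LHY18} R. Lata\l a, R. van Handel and P. Youssef. The dimension-free structure of nonhomogeneous random matrices. \emph{Invent. Math.} 214, 2018.
\bibitem[LM06]{LM06} N. Linial and R. Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica} 26, 2006.
\bibitem[LR22]{LR22} S. Leibzirer and R. Rosenthal. Eigenvalues and spectral gap in sparse random simplicial complexes. arXiv:2202.00349, 2022.
\bibitem[MW09]{MW09} R. Meshulam and N. Wallach. Homological connectivity of random $k$-dimensional complexes. \emph{Random Structures Algorithms} 34, 2009.
\bibitem[Tal96]{Tal96} M. Talagrand. A new look at independence. \emph{Ann. Probab.} 24, 1996.
\bibitem[Tro12]{Tro12} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
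\bibitem[TY21]{TY21} K. Tikhomirov and P. Youssef. Outliers in spectrum of sparse Wigner matrices. \emph{Random Structures Algorithms} 58, 2021.
\bibitem[Vu07]{Vu07} V. H. Vu. Spectral norm of random matrices. \emph{Combinatorica} 27, 2007.
\bibitem[WF09]{WF09} Y. Watanabe and K. Fukumizu. Graph zeta function in the Bethe free energy and loopy belief propagation. \emph{Adv. Neural Inf. Process. Syst.} 22, 2009.
\end{thebibliography}

\end{document}
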